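\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Kawasaki dynamics in continuum: a short construction of the evolution of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Infinitely many point particles jumping in $\Rd$ and repelling each other are considered. Berns, Kondratiev, Kozitsky and Kutoviy proved that, on a bounded time interval, the chain of equations for the correlation functions of this system determines an evolution of sub-Poissonian states. A short and self-contained proof of their theorem is given, under the same assumptions and on the same interval. It consists in: (a) cutting off the jumps and adding a weak repulsion, after which an Euler step for the chain is exactly the action of a Markov kernel; (b) passing to the limit in the binomial formula. The argument also bounds the growth of the correlation functions, and so continues the evolution to all $t>0$.
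\end{abstract}

\section{Introduction}

\subsection{The setup}

The continuum Kawasaki model describes particles which jump over $\Rd$ and avoid landing close to each other. Their positions form a point of the configuration space
\[
\Gamma=\{\gamma\subset\Rd:\ |\gamma\cap\Lambda|<\infty \text{ for every bounded } \Lambda\subset\Rd\},
\]
and probability measures on $\Gamma$ are called \emph{states}. The dynamics is encoded in the expression
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int_{\Rd}c(x,y,\gamma)\,[F(\gamma\setminus x\cup y)-F(\gamma)]\,dy ,
\end{equation}
where $\gamma\setminus x\cup y$ is the result of moving the particle at $x$ to $y$, and
\begin{equation}\label{c}
c(x,y,\gamma)=a(x-y)\exp\Big(-\sum_{z\in\gamma}\phi(y-z)\Big).
\end{equation}
Throughout, $a,\phi:\Rd\to[0,+\infty)$ are measurable and
\begin{equation}\label{ass}
\alpha:=\int_{\Rd}a(x)\,dx<\infty,\qquad c_\phi:=\int_{\Rd}\big(1-e^{-\phi(x)}\big)\,dx<\infty .
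\end{equation}
We exclude the trivial case $\alpha=0$. The usual assumption that $a$ and $\phi$ are even will not be needed.

Written in terms of correlation functions, the Fokker--Planck equation for (\ref{L}) becomes an infinite chain
\begin{equation}\label{chain}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0,
\end{equation}
with $L^\Delta$ given in Section \ref{S3}. The main theorem of Berns, Kondratiev, Kozitsky and Kutoviy \cite[Theorems 3.1, 3.2 and 3.8]{BKKK} has two parts. The first is that (\ref{chain}) has a unique solution on an explicit interval $[0,T)$. The second is that, if $k_0$ is the correlation function of a state, then each $k_t$ is the correlation function of a unique sub-Poissonian state $\mu_t$. The first part is a power series estimate; the difficulty lies in the second.

Let us recall how it has been handled. In \cite{BKKK}, the initial state is truncated in volume and in the number of particles. The truncated state is evolved by a stochastic semigroup, obtained from the perturbation theory of \cite{TV}. This evolution is identified with a solution of (\ref{chain}) by comparing all derivatives at $t=0$. The truncations are then removed with the help of a dual evolution, and $\mu_t$ is supplied by the solution of the moment problem on $\Gamma$, see \cite{KK}. Bara\'nska and Kozitsky \cite{BK} keep this scheme and carry out the identification by the Denjoy--Carleman theorem. For bounded and integrable $\phi$, they also continue the solution to all $t>0$ by means of a further auxiliary evolution. Their result is in turn the starting point for the construction of a Markov process in \cite{KR}. Related treatments of the model can be found in \cite{BKK,FKO}.

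In this article, we aim at:
\begin{itemize}
\item proving the theorem of \cite{BKKK} without the semigroup, the identification step, the dual evolution and the moment problem;
\item obtaining from the same argument the global evolution of \cite{BK}, assuming only (\ref{ass}).
\end{itemize}
Apart from the basic theorems of integration, the only result we quote is Kolmogorov's extension theorem. The Vlasov scaling, also studied in \cite{BKKK}, is a separate matter and is not discussed here.

\subsection{The overview of the results}

In Section \ref{S2}, we prove one identity for correlation functions and deduce from it that they are stable under bounded pointwise limits. In Theorem \ref{T1}, we solve (\ref{chain}) by the exponential series. This is Ovsyannikov's method as used in \cite{BKKK,BK}, and we include it to keep the proof complete.

The new part is the proof of Theorem \ref{T2}, which says that $k_t$ is a correlation function. If the total jump rate were at most $1/h$, then $I+hL$ would be a Markov kernel, and $I+hL^\Delta$ would map correlation functions to correlation functions. To arrange this for $h=t/n$, we allow jumps only from a large ball $\Lambda_n$ and multiply their rates by $\exp(-\alpha h|\gamma\cap\Lambda_n|)$. The required bound is then just $se^{-s}\le1$. The new factor is itself a weak pair repulsion. Hence the modified operator $A_n$ obeys the same estimate as $L^\Delta$, with a constant tending to $c_\phi$, and
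\[
\Big(I+\frac tnA_n\Big)^nk_0=\sum_{m=0}^n\binom nm\frac{t^m}{n^m}A_n^mk_0
\ \longrightarrow\ \sum_{m=0}^\infty\frac{t^m}{m!}(L^\Delta)^mk_0=k_t
\]
term by term. The left-hand side is a correlation function, and therefore so is $k_t$. Corollary \ref{C1} extends this to all $t>0$.

Some of the ingredients have precedents. Approximation by discrete-time Markov chains was introduced for the continuum Glauber dynamics in \cite{FKKZ}; see also \cite{FKK}, where positive definiteness is proved for that model. Those chains update many particles at once and approximate a contraction semigroup under a smallness condition. Spatial cutoffs and exponential damping of rates are familiar regularizations, cf. \cite{KR} and \cite{FK}, respectively. Using positivity to continue the solution in time is the strategy of \cite{BK}. What we add is the observation that the damping can be made part of the potential, so that the single estimate (\ref{power}) both solves the chain and controls the approximation.

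\section{The basic notions}\label{S2}

\subsection{The configuration spaces}

The letter $\Lambda$ always stands for a bounded Borel subset of $\Rd$, and $\ind_\Lambda$ for its indicator. We give $\Gamma$ the $\sigma$-field generated by the maps $\gamma\mapsto|\gamma\cap\Lambda|$; it is the Borel $\sigma$-field of the vague topology. Put $\Gamma_\Lambda=\{\gamma\in\Gamma:\gamma\subset\Lambda\}$. The projection $\mu^\Lambda$ of a state $\mu$ is the law of $\gamma\cap\Lambda$. Kolmogorov's theorem \cite[Chapter V]{Par} states that every consistent family of probability measures on the spaces $\Gamma_\Lambda$ is the family of projections of exactly one state. It applies because a partition of $\Rd$ into cubes turns $\Gamma$ into a countable product of standard Borel spaces.

Let $\Gamma_0$ be the set of finite configurations. A function $G$ on $\Gamma_0$ is a sequence of symmetric functions $G^{(j)}$ on $(\Rd)^j$, $j\ge0$, and the Lebesgue--Poisson measure $\lambda$ is defined by
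\[
\int_{\Gamma_0}G\,d\lambda=G(\emptyset)+\sum_{j=1}^\infty\frac1{j!}\int_{(\Rd)^j}G^{(j)}(x_1,\dots,x_j)\,dx_1\cdots dx_j .
\]
We write $\pair Gk=\int_{\Gamma_0}Gk\,d\lambda$ and $e(f,\eta)=\prod_{x\in\eta}f(x)$. If $0\le f\le1$, the latter product makes sense for infinite configurations too. The definition of $\lambda$ gives
\begin{equation}\label{exp}
\int_{\Gamma_0}e(f,\xi)\,\lambda(d\xi)=\exp\Big(\int_{\Rd}f(x)\,dx\Big),\qquad f\in L^1(\Rd),
\end{equation}
and, since $\binom{i+j}{i}/(i+j)!=1/(i!\,j!)$,
\begin{equation}\label{rule}
\int_{\Gamma_0}\sum_{\eta\subset\zeta}H(\eta,\zeta\setminus\eta)\,\lambda(d\zeta)
=\int_{\Gamma_0}\int_{\Gamma_0}H(\eta,\xi)\,\lambda(d\eta)\lambda(d\xi)
\end{equation}
for nonnegative or integrable $H$.

\subsection{States and correlation functions}

For a measurable $k:\Gamma_0\to\mathbb R$ and $\vartheta\in\mathbb R$, let
\[
\nu_j(k)=\|k^{(j)}\|_{L^\infty},\qquad \|k\|_\vartheta=\sup_{j\ge0}\,e^{\vartheta j}\nu_j(k).
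\]
The Banach spaces $\cK_\vartheta=\{k:\|k\|_\vartheta<\infty\}$ grow as $\vartheta$ decreases. Inequalities and pointwise limits of their elements are understood $\lambda$-almost everywhere. By Fubini's theorem, the integral operators below respect this convention.

Let $B_{\rm bs}$ consist of the bounded measurable $G$ which vanish outside a set of the form $\{\eta\in\Gamma_\Lambda:|\eta|\le N\}$. We write $(KG)(\gamma)=\sum_{\eta\Subset\gamma}G(\eta)$, where $\eta\Subset\gamma$ means that $\eta$ is a finite subset of $\gamma$.

\begin{definition}
A measurable $k\ge0$ is the correlation function of a state $\mu$ if
\begin{equation}\label{cf}
\int_\Gamma KG\,d\mu=\pair Gk
\end{equation}
for all nonnegative $G\in B_{\rm bs}$. The set of states which have a correlation function in $\cK_\vartheta$ is denoted by $\cM_\vartheta$.
\end{definition}

By monotone convergence, (\ref{cf}) then holds for all measurable $G\ge0$, and hence whenever $\pair{|G|}k<\infty$.

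Given a measurable $\tau:\Rd\to[0,1]$ with $\int(1-\tau)\,dx\le\kappa<\infty$, and $k\in\cK_\vartheta$, we set
\[
(W_\tau k)(\eta)=\int_{\Gamma_0}e(\tau-1,\xi)\,k(\eta\cup\xi)\,\lambda(d\xi).
\]
By (\ref{exp}),
\begin{equation}\label{W}
|(W_\tau k)(\eta)|\le\|k\|_\vartheta\,e^{-\vartheta|\eta|}\exp(\kappa e^{-\vartheta}).
\end{equation}
The next identity is a form of the classical inclusion--exclusion formula for local densities, cf. \cite[Section 5.4]{DVJ}.

\begin{lemma}\label{L1}
Let $k$ be the correlation function of $\mu\in\cM_\vartheta$. Then $0\le W_\tau k\le k$ and, for every measurable $G\ge0$,
\begin{equation}\label{id}
\int_\Gamma\sum_{\eta\Subset\gamma}G(\eta)\,e(\tau,\gamma\setminus\eta)\,\mu(d\gamma)=\pair G{W_\tau k}.
\end{equation}
\end{lemma}

\begin{proof}
Since $k^{(1)}$ is bounded, $\sum_{z\in\gamma}(1-\tau(z))$ has a finite mean. Thus, for $\mu$-almost all $\gamma$, we have the absolutely convergent expansion
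\[
e(\tau,\gamma\setminus\eta)=\sum_{\xi\Subset\gamma\setminus\eta}e(\tau-1,\xi).
\]
Let $0\le G\in B_{\rm bs}$. The integrand in (\ref{id}) then equals $KH$, where
\[
H(\zeta)=\sum_{\eta\subset\zeta}G(\eta)\,e(\tau-1,\zeta\setminus\eta).
\]
By (\ref{rule}) and (\ref{exp}), $\pair{|H|}k<\infty$ and $\pair Hk=\pair G{W_\tau k}$. So (\ref{id}) follows from (\ref{cf}). Its left-hand side lies between $0$ and $\pair Gk$ for every such $G$, whence $0\le W_\tau k\le k$. Monotone convergence extends (\ref{id}) to all $G\ge0$.
\end{proof}

\begin{lemma}\label{L2}
{\rm(i)} A state $\mu\in\cM_\vartheta$ is determined by its correlation function, and each $\mu^\Lambda$ is absolutely continuous with respect to $\lambda$.

{\rm(ii)} Let $k_n$ be the correlation functions of states $\mu_n$. If $\sup_n\|k_n\|_\vartheta<\infty$ and $k_n\to k$ pointwise, then $k$ is the correlation function of a state in $\cM_\vartheta$.
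\end{lemma}

\begin{proof}
In (\ref{id}), take $\tau=1-\ind_\Lambda$ and $G$ vanishing outside $\Gamma_\Lambda$. Only the term $\eta=\gamma\cap\Lambda$ survives. Hence $\mu^\Lambda$ has the density $W_\tau k$ on $\Gamma_\Lambda$, which proves (i).

In (ii), the densities $W_\tau k_n$ tend to $R^\Lambda:=W_\tau k$ by dominated convergence. By (\ref{W}), they are bounded by a fixed multiple of $e^{-\vartheta|\eta|}$. Since $C^{|\eta|}$ is integrable over $\Gamma_\Lambda$ for each $C>0$, we get
\[
\int_\Gamma F(\gamma\cap\Lambda)\,\mu_n(d\gamma)\to\int_{\Gamma_\Lambda}FR^\Lambda\,d\lambda
\qquad\text{whenever } |F(\eta)|\le{\rm const}\cdot2^{|\eta|}.
\]
Bounded $F$ show that the $R^\Lambda d\lambda$ are consistent probability measures, and so are the projections of a state $\mu$. Taking $F=KG$, with $G\in B_{\rm bs}$ vanishing outside $\Gamma_\Lambda$, we obtain $\int KG\,d\mu=\lim_n\pair G{k_n}=\pair Gk$.
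\end{proof}

A state in $\cM_\vartheta$ has finite local moments by (\ref{cf}). Also $k(\emptyset)=1$, so that $k(\eta)\le(\|k\|_\vartheta e^{-\vartheta})^{|\eta|}$. Together with (i), this means that it is sub-Poissonian in the sense of \cite{BKKK}.

\section{Microscopic dynamics}\label{S3}

We treat the model and its approximations at once. Call a rate \emph{$\kappa$-admissible} if it has the form $c(x,y,\gamma)=b(x,y)\,e(\tau_y,\gamma)$, where $b(x,y)$ and $\tau_y(z)$ are jointly measurable and, for all $x,y$,
\[
0\le b(x,y)\le a(x-y),\qquad 0\le\tau_y\le1,\qquad \int_{\Rd}(1-\tau_y(z))\,dz\le\kappa .
\]
For such a rate, we put $(Q_yk)(\eta)=e(\tau_y,\eta)(W_{\tau_y}k)(\eta)$ and $A=A^+-A^-$, where
\begin{equation}\label{A}
\begin{aligned}
(A^+k)(\eta)&=\sum_{y\in\eta}\int_{\Rd}b(x,y)\,(Q_yk)(\eta\setminus y\cup x)\,dx,\\
(A^-k)(\eta)&=\sum_{x\in\eta}\int_{\Rd}b(x,y)\,(Q_yk)(\eta)\,dy .
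\end{aligned}
\end{equation}
The rate (\ref{c}) is $c_\phi$-admissible, with $b(x,y)=a(x-y)$ and $\tau_y=e^{-\phi(y-\cdot)}$. Its operator $A$ is the $L^\Delta$ of (\ref{chain}), see \cite[eq.~(3.1)]{BKKK}.

\subsection{The evolution of correlation functions}

For $\vartheta<\vartheta_0$, let
\[
T_\kappa(\vartheta_0,\vartheta)=\frac{\vartheta_0-\vartheta}{2\alpha}\exp(-\kappa e^{-\vartheta}).
\]
Take a $\kappa$-admissible rate and $\vartheta'<\vartheta''$. By (\ref{W}) and (\ref{A}),
\[
|(Ak)(\eta)|\le2\alpha|\eta|\,e^{-\vartheta''|\eta|}\exp(\kappa e^{-\vartheta''})\,\|k\|_{\vartheta''} .
\]
As $je^{-\sigma j}\le1/(e\sigma)$ for $\sigma>0$, this gives
\begin{equation}\label{one}
\|Ak\|_{\vartheta'}\le\frac{2\alpha\exp(\kappa e^{-\vartheta''})}{e(\vartheta''-\vartheta')}\,\|k\|_{\vartheta''}.
\end{equation}
Now descend from $\vartheta_0$ to $\vartheta$ in $m$ equal steps. At each of them, the constant in (\ref{one}) is at most $m/(eT_\kappa(\vartheta_0,\vartheta))$. Since $(m/e)^m\le m!$, we arrive at
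\begin{equation}\label{power}
\frac1{m!}\|A^mk\|_\vartheta\le T_\kappa(\vartheta_0,\vartheta)^{-m}\,\|k\|_{\vartheta_0},\qquad m\ge0 .
\end{equation}

A \emph{classical solution} of (\ref{chain}) in $\cK_\vartheta$ on $[0,T)$ is a continuous map $t\mapsto k_t\in\cK_\vartheta$, continuously differentiable for $t>0$, such that $L^\Delta k_t\in\cK_\vartheta$ and (\ref{chain}) holds.

\begin{theorem}\label{T1}
Let $\vartheta<\vartheta_0$, $T=T_{c_\phi}(\vartheta_0,\vartheta)$ and $k_0\in\cK_{\vartheta_0}$. Then
\begin{equation}\label{series}
k_t=\sum_{m=0}^\infty\frac{t^m}{m!}(L^\Delta)^mk_0
\end{equation}
is a classical solution of (\ref{chain}) in $\cK_\vartheta$ on $[0,T)$. On any interval $[0,S)$, there is at most one classical solution in $\cK_\vartheta$.
\end{theorem}

\begin{proof}
By (\ref{power}), the power series (\ref{series}) converges in $\cK_\vartheta$ for $|t|<T$, and so may be differentiated there term by term. Since $L^\Delta:\cK_\vartheta\to\cK_{\vartheta-1}$ is bounded, the derivative equals $L^\Delta k_t$. In particular, $L^\Delta k_t\in\cK_\vartheta$.

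Let $u_t$ be the difference of two solutions on $[0,S)$. Then $u_t=\int_0^tL^\Delta u_s\,ds$ in each $\cK_{\vartheta'}$ with $\vartheta'<\vartheta$. Iterating $m$ times and using (\ref{power}), we get
\[
\|u_t\|_{\vartheta-1}\le(t/\delta)^m\sup_{s\le t}\|u_s\|_\vartheta,\qquad \delta=T_{c_\phi}(\vartheta,\vartheta-1).
\]
Hence $u_t=0$ for $t<\min\{\delta,S\}$. Repeating the argument from the times $\delta/2,\delta,\dots$ covers $[0,S)$.
\end{proof}

\begin{remark}
The reformulation in \cite[Theorem 3.2]{BKKK} also asks that the sum (\ref{series}) lie in $\cK_\vartheta$ at $t=T$. If $c_\phi>0$, at least half of the $m$ steps leading to (\ref{power}) have $\vartheta''\ge(\vartheta+\vartheta_0)/2$. Each of these gains a factor $q<1$ independent of $m$, so the radius of convergence exceeds $T$. If $c_\phi=0$, then $\nu_j(L^\Delta k)\le2\alpha j\,\nu_j(k)$ and $\vartheta=\vartheta_0-2\alpha T$, whence $\|k_T\|_\vartheta\le\|k_0\|_{\vartheta_0}$.
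\end{remark}

\subsection{The Euler step}

In this subsection, $c$ is any admissible rate, and $L$ and $A$ are built from it by (\ref{L}) and (\ref{A}). We fix $\mu\in\cM_\vartheta$ with correlation function $k$. The first lemma is the usual derivation of the chain.

\begin{lemma}\label{L3}
For $G\in B_{\rm bs}$, the function $LKG$ is $\mu$-integrable and
\[
\int_\Gamma LKG\,d\mu=\pair G{Ak}.
\]
\end{lemma}

\begin{proof}
We may assume $G\ge0$. For $x\in\gamma$ and $y\notin\gamma$,
\[
(KG)(\gamma\setminus x\cup y)-(KG)(\gamma)=\sum_{\eta\Subset\gamma:\ x\in\eta}\big[G(\eta\setminus x\cup y)-G(\eta)\big].
\]
Thus $LKG=F^+-F^-$ wherever both terms are finite, with
\begin{gather*}
F^\pm(\gamma)=\int_{\Rd}e(\tau_y,\gamma)\,(KG_y^\pm)(\gamma)\,dy,\\
G^+_y(\eta)=\sum_{x\in\eta}b(x,y)\,G(\eta\setminus x\cup y),\qquad
G^-_y(\eta)=\sum_{x\in\eta}b(x,y)\,G(\eta).
\end{gather*}
Since $e(\tau_y,\gamma)=e(\tau_y,\eta)\,e(\tau_y,\gamma\setminus\eta)$, Lemma \ref{L1} and Tonelli's theorem give
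\[
\int_\Gamma F^\pm\,d\mu=\int_{\Rd}\pair{G^\pm_y}{Q_yk}\,dy=\pair G{A^\pm k}<\infty .
\]
For the minus sign, the second equality is the definition of $A^-$. For the plus sign, (\ref{rule}) applied to one-point subsets turns both of its sides into
\[
\int_{\Gamma_0}\int_{\Rd}\int_{\Rd}b(x,y)\,G(\xi\cup y)\,(Q_yk)(\xi\cup x)\,dx\,dy\,\lambda(d\xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{L4}
Let $h>0$, and suppose that the total rate $\Omega(\gamma)=\sum_{x\in\gamma}\int c(x,y,\gamma)\,dy$ satisfies $h\Omega(\gamma)\le1$ for all $\gamma\in\Gamma$. Then $k+hAk$ is the correlation function of a state in $\cM_{\vartheta-\alpha h}$, and
\begin{equation}\label{step}
\nu_j(k+hAk)\le e^{\alpha hj}\,\nu_j(k),\qquad j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By the assumption,
\[
P(\gamma,\cdot)=\big(1-h\Omega(\gamma)\big)\,\delta_\gamma+h\sum_{x\in\gamma}\int_{\Rd}c(x,y,\gamma)\,\delta_{\gamma\setminus x\cup y}\,dy
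\]
is a Markov kernel on $\Gamma$, so that $\mu P$ is a state. For $0\le G\in B_{\rm bs}$, Lemma \ref{L3} yields
\[
\int_\Gamma KG\,d(\mu P)=\int_\Gamma(KG+hLKG)\,d\mu=\pair G{k+hAk}.
\]
Hence $k+hAk$ is nonnegative and is the correlation function of $\mu P$. By Lemma \ref{L1}, $0\le(Q_yk)(\eta)\le k(\eta)$ for almost all $(y,\eta)$. Therefore $A^-k\ge0$ and $\nu_j(A^+k)\le\alpha j\,\nu_j(k)$. Now (\ref{step}) follows from $0\le k+hAk\le k+hA^+k$ and $1+\alpha hj\le e^{\alpha hj}$.
\end{proof}

\subsection{The evolution of states}

From now on, $c$ is again the rate (\ref{c}).

\begin{theorem}\label{T2}
Let $\vartheta<\vartheta_0$ and $T=T_{c_\phi}(\vartheta_0,\vartheta)$. Let $k_0$ be the correlation function of $\mu_0\in\cM_{\vartheta_0}$, and let $k_t$ be the solution from Theorem \ref{T1}. Then, for each $t\in[0,T)$, $k_t$ is the correlation function of a unique state $\mu_t$. This state lies in $\cM_\vartheta$, and
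\begin{equation}\label{growth}
\nu_j(k_t)\le e^{\alpha tj}\,\nu_j(k_0),\qquad j\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $t\in(0,T)$. For $n\in\mathbb N$, set $h=t/n$, $\Lambda_n=\{x\in\Rd:|x|^{d+1}\le n\}$ and
\[
c_n(x,y,\gamma)=\ind_{\Lambda_n}(x)\,\exp\big(-\alpha h|\gamma\cap\Lambda_n|\big)\,c(x,y,\gamma).
\]
This rate equals $b_n(x,y)\,e(\tau_{n,y},\gamma)$, where
\[
b_n(x,y)=\ind_{\Lambda_n}(x)\,a(x-y),\qquad
\tau_{n,y}(z)=\exp\big(-\phi(y-z)-\alpha h\ind_{\Lambda_n}(z)\big).
\]
We have
\begin{equation}\label{tau}
0\le1-\tau_{n,y}(z)\le1-e^{-\phi(y-z)}+\frac{\alpha t}n\,\ind_{\Lambda_n}(z).
\end{equation}
So $c_n$ is $\kappa_n$-admissible with $\kappa_n=c_\phi+\alpha t\,{\rm vol}(\Lambda_n)/n$. Here $\kappa_n\to c_\phi$, because ${\rm vol}(\Lambda_n)$ is proportional to $n^{d/(d+1)}$. Let $A_n$ be the operator (\ref{A}) for $c_n$, and let $\Omega_n$ be the total rate. With $s=\alpha h|\gamma\cap\Lambda_n|$,
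\[
h\Omega_n(\gamma)\le se^{-s}\le1 .
\]
Applying Lemma \ref{L4} $n$ times, we see that
\begin{equation}\label{binom}
k_{t,n}:=\Big(I+\frac tnA_n\Big)^nk_0=\sum_{m=0}^n\binom nm\frac{t^m}{n^m}\,A_n^mk_0
\end{equation}
is a correlation function and that $\nu_j(k_{t,n})\le e^{\alpha tj}\nu_j(k_0)$. In particular, the $k_{t,n}$ are bounded in $\cK_{\vartheta_0-\alpha t}$. We already know that $k_t\in\cK_\vartheta$. By Lemma \ref{L2}, it thus remains to prove that $k_{t,n}\to k_t$ pointwise.

First, we show by induction on $m$ that
\begin{equation}\label{term}
A_n^mk_0\to(L^\Delta)^mk_0\quad\text{pointwise as } n\to\infty .
\end{equation}
The case $m=0$ is trivial. Assume (\ref{term}) for some $m$ and put $u_n=A_n^mk_0$. By (\ref{power}), $C:=\sup_n\|u_n\|_\vartheta<\infty$. According to (\ref{A}), $(A_nu_n)(\eta)$ is a finite sum of integrals over $(x,\xi)$ or over $(y,\xi)$. For almost all $\eta$, their integrands converge almost everywhere to those defining $((L^\Delta)^{m+1}k_0)(\eta)$, since $b_n(x,y)\to a(x-y)$ and $\tau_{n,y}(z)\to e^{-\phi(y-z)}$. By the choice of $\Lambda_n$,
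\[
n^{-1}\ind_{\Lambda_n}(z)\le g(z):=\min\{1,|z|^{-d-1}\},\qquad g\in L^1(\Rd).
\]
In view of (\ref{tau}), the integrands are therefore dominated by
\[
C\,a(x-y)\,e^{-\vartheta(|\eta|+|\xi|)}\,e\big(1-e^{-\phi(y-\cdot)}+\alpha tg,\ \xi\big),
\]
which is integrable in either pair of variables by (\ref{exp}) and (\ref{ass}). This proves (\ref{term}) for $m+1$.

Second, $\binom nm n^{-m}$ does not exceed $1/m!$ and tends to it. Pick $r\in(t/T,1)$. Since $\kappa_n\to c_\phi$, we have $t/T_{\kappa_n}(\vartheta_0,\vartheta)\le r$ for all large $n$. By (\ref{power}), the $m$-th term of (\ref{binom}) then has $\cK_\vartheta$-norm at most $r^m\|k_0\|_{\vartheta_0}$. Hence we may pass to the pointwise limit in (\ref{binom}) term by term. The result is the series (\ref{series}), as required.
\end{proof}

Theorems \ref{T1} and \ref{T2} contain the theorem of \cite{BKKK}. In particular, $\pair G{k_t}=\int KG\,d\mu_t\ge0$ for each $G\in B_{\rm bs}$ with $KG\ge0$, which is the positivity property stated there. The bound (\ref{growth}) now removes the restriction on time. For $\phi\in L^1(\Rd)\cap L^\infty(\Rd)$, the existence of the global evolution with this bound is due to \cite{BK}.

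\begin{corollary}\label{C1}
Let $k_0$ be the correlation function of $\mu_0\in\cM_{\vartheta_0}$, let $S>0$ be arbitrary, and let $\vartheta<\vartheta_0-\alpha S$. Then (\ref{chain}) has a unique classical solution in $\cK_\vartheta$ on $[0,S)$. Each $k_t$ obeys (\ref{growth}) and is the correlation function of a unique state $\mu_t$. Moreover,
\begin{equation}\label{FP}
\int_\Gamma F\,d\mu_t=\int_\Gamma F\,d\mu_0+\int_0^t\!\int_\Gamma LF\,d\mu_s\,ds,\qquad F=KG,\quad G\in B_{\rm bs}.
\end{equation}
\end{corollary}

\begin{proof}
Put $\delta=T_{c_\phi}(\vartheta_0-\alpha S,\vartheta)$. Suppose that, at some time $s<S$, $k_s$ is a correlation function satisfying (\ref{growth}). Then $k_s\in\cK_{\vartheta_0-\alpha S}$. Theorems \ref{T1} and \ref{T2}, applied with the initial value $k_s$, give a solution in $\cK_\vartheta$ on $[s,s+\delta)$. It consists of correlation functions, and
\[
\nu_j(k_t)\le e^{\alpha(t-s)j}\nu_j(k_s)\le e^{\alpha tj}\nu_j(k_0).
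\]
Taking $s=0,\delta/2,\delta,\dots$, we cover $[0,S)$ in finitely many steps. By the uniqueness in Theorem \ref{T1}, the pieces agree on the overlaps and there is no other solution. Finally, we pair (\ref{chain}) with $G$, integrate in time and use Lemma \ref{L3} to obtain (\ref{FP}).
\end{proof}

\end{document}
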